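# Target set reconfiguration is PSPACE-complete at degree three and threshold two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Target Set Reconfiguration is PSPACE-complete on graphs of maximum degree 3 in which every threshold is 2. This holds even if the graph is planar, bipartite, of bounded bandwidth and of large girth. The best previous result for threshold 2 needed degree 4. The same reduction shows that reconfiguring common bases of a graphic matroid and a partition matroid is PSPACE-complete. We also prove that Target Set Reconfiguration is PSPACE-complete on claw-free graphs and polynomial-time solvable on cacti. This settles three of the four cases left open by Ohsaka.

## 1. Introduction

Let $G$ be a graph with integer vertex thresholds $\tau$. Initially a set $S$ of *seeds* is active. A vertex $v$ becomes active, and stays so, once at least $\tau(v)$ of its neighbours are active. If every vertex eventually becomes active, $S$ is a *target set*.

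Two target sets of equal size are *reconfigurable* if one can be turned into the other by exchanging one vertex at a time, always keeping a target set. Target Set Reconfiguration (TS-R) asks whether two given target sets are reconfigurable. It belongs to PSPACE.

### Previous results

Ohsaka [8] proved that TS-R is PSPACE-complete on:

- bipartite planar graphs with degrees 3 and 4 and all thresholds 2;
- planar cubic graphs, and bipartite cubic graphs, with thresholds in $\{1,2\}$;
- split graphs.

The same paper gives polynomial-time algorithms for trees and for maximum degree 2. It leaves four cases open: degrees $\{2,3\}$ with threshold 2, cubic graphs with threshold 2, claw-free graphs, and cacti. In the first two cases a minimum target set can be found in polynomial time by matroid parity [7, 10].

In a cubic graph with threshold 2, the target sets are the feedback vertex sets. Bousquet, Hommelsheim, Kobayashi, Mühlenthaler and Suzuki [1] later showed that feedback vertex sets of equal size are always reconfigurable in planar, and even $K_{3,3}$-minor-free, graphs of maximum degree 3. They also showed that this problem is PSPACE-complete on planar graphs of maximum degree 4, and they asked about reconfiguring common bases of two matroids. For that problem, Kobayashi, Mahara and Schwarcz [6] proved an exponential lower bound in the independence-oracle model.

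To my knowledge, all four cases of [8] have remained open, and PSPACE-hardness for common bases of explicitly given matroids was not known.

### New results

**Theorem 1.** For every $g$ there is a constant $c$ such that TS-R is PSPACE-complete on planar bipartite graphs with all degrees in $\{2,3\}$, all thresholds equal to 2, girth at least $g$ and bandwidth at most $c$. This holds even when the two given target sets are minimum.

The degree and threshold conditions are best possible. Maximum degree 2 and threshold 1 are polynomial cases [8]. Without vertices of degree 2, every planar instance is a yes-instance [1].

**Theorem 2.** Deciding whether two common bases of a graphic matroid and a partition matroid are connected by single exchanges through common bases is PSPACE-complete. This holds even if all partition classes have size at most 3 and capacity 1.

Hardness in Theorem 1 occurs only at the minimum size.

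**Theorem 3.** In a graph with all degrees in $\{2,3\}$ and all thresholds 2, any two target sets of the same non-minimum size are reconfigurable.

**Theorem 4.** TS-R is PSPACE-complete on planar cubic claw-free graphs with thresholds in $\{1,2\}$.

**Theorem 5.** For arbitrary thresholds, TS-R is solvable in polynomial time on graphs in which every block is a cycle, a clique, or a graph of bounded size. In particular, it is polynomial on cacti.

The fourth case of [8] is not settled here. What remains of it is the case of minimum target sets in non-planar cubic graphs with threshold 2.

## 2. Preliminaries

A *move* changes a set by removing at most one element and adding at most one element.

Two target sets of size $k$ are reconfigurable exactly when they are joined by single additions and removals through target sets of size at most $k+1$ [8, Observation 2.4, following 5]. A move can be performed by first adding and then removing, so we have the following.

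**Lemma 6.** Two target sets of size $k$ are reconfigurable if and only if they are joined by moves through target sets of size at most $k$.

A set $S$ fails to be a target set exactly when it misses some nonempty set $W$ in which every vertex $w$ has fewer than $\tau(w)$ neighbours outside $W$. Call such a $W$ *resistant*.

Suppose that all degrees are 2 or 3 and all thresholds are 2. Call the vertices of degree 2 *anchors*. An *obstacle* is a cycle, or a path joining two distinct anchors. The next lemma is the familiar link with feedback vertex sets (cf. [7, 10]).

**Lemma 7.** In such a graph, $S$ is a target set if and only if it meets every obstacle. Equivalently, every component of $G-S$ is a tree containing at most one anchor of $G$.

*Proof.* The vertex set of an obstacle is resistant. Conversely, if $W$ is resistant, then $G[W]$ has no isolated vertex and all its leaves are anchors. So $G[W]$ contains a cycle or a path between two anchors. ∎

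## 3. From marked orientations to target sets

Let $D$ be a loopless cubic plane multigraph, some of whose edges are *marked*, and let $\alpha:V(D)\to\{1,2\}$. An *$\alpha$-orientation* gives each vertex $v$ in-degree $\alpha(v)$.

A *step* replaces an $\alpha$-orientation by another that disagrees with it on at most one marked edge. Any number of unmarked edges may change. The problem Marked Orientation asks whether two given $\alpha$-orientations are joined by steps.

Given an instance, build a graph $G$ with all thresholds 2.

- If $\alpha(v)=1$, keep $v$ as a single vertex. It serves as the *port* of each of its three edges.
- If $\alpha(v)=2$, replace $v$ by a triangle whose vertices are the ports of its three edges. This triangle is a *cell*.
- Replace each edge $e=uv$ by a path $\mathrm{port}(u,e),\,e_u,\,e_v,\,\mathrm{port}(v,e)$.
- If $e$ is marked, $\{e_u,e_v\}$ is a cell. If $e$ is unmarked, add a vertex $e_\circ$ adjacent to $e_u$ and $e_v$, and let $\{e_u,e_v,e_\circ\}$ be a cell.

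The graph $G$ is simple and planar, with degrees 2 and 3. Its anchors are the vertices $e_u,e_v$ of marked edges and the vertices $e_\circ$ of unmarked edges.

The cells are disjoint obstacles. Let $k$ be their number. Then every target set has size at least $k$, and a target set of size $k$ consists of one vertex from each cell.

A set $S$ is *canonical* for an $\alpha$-orientation $O$ if it consists of:

- the vertex $e_u$ for every edge $e$ directed $u\to v$;
- the port of one of the two incoming edges, for every vertex with $\alpha=2$.

For such an $S$, what remains of the cell of an edge $u\to v$ contains one anchor and is attached only to $\mathrm{port}(v,e)$. What remains of each vertex of $D$ is attached to exactly one of these remnants. So each component of $G-S$ is a path with one anchor, and $S$ is a minimum target set. Canonical sets for the same orientation are reconfigurable, by changing one port at a time.

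**Lemma 8.** Let $X$ and $X'$ be canonical for $O$ and $O'$. Then $X$ and $X'$ are reconfigurable if and only if $O$ and $O'$ are joined by steps.

*Proof. Only if.* We associate an $\alpha$-orientation with every target set $S$ of size $k$. Root each tree of $G-S$ at its anchor, or arbitrarily if it has none. Direct $e=uv$ from $u$ to $v$ if $e_u\in S$, or if $e_\circ\in S$ and $e_u$ is the parent of $e_v$. This gives every edge exactly one direction.

Suppose $e$ is directed to $v$. Then $e_v\notin S$, and $e_v$ is a root or has its parent in the cell of $e$. Hence $\mathrm{port}(v,e)$ is a seed or a child of $e_v$.

If $\alpha(v)=1$, the port is not a seed and has at most one parent, so $v$ has in-degree at most 1. If $\alpha(v)=2$, one port is a seed. The other two are adjacent, so at most one of them has its parent outside the triangle, and $v$ has in-degree at most 2. Since $\sum_v\alpha(v)=|E(D)|$, equality holds everywhere.

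The direction of a marked edge depends only on the seed in its cell. An exchange affects only one cell, so consecutive target sets give orientations that differ by a step. The orientations associated with $X$ and $X'$ agree with $O$ and $O'$ on all marked edges.

*If.* The edges on which two $\alpha$-orientations differ split into directed cycles. It therefore suffices to reverse one directed cycle $C$ containing at most one marked edge. Choose an edge $e^*$ of $C$ such that all other edges of $C$ are unmarked.

At a vertex of $C$ with $\alpha=2$, the edge not in $C$ is incoming, and we choose its port as the seed. At a vertex $v$ of $C$ with $\alpha=1$, the edge $f$ not in $C$ is outgoing, so $f_v$ is a seed. Let $Z$ consist of the cells and ports of the edges of $C$. All outside neighbours of $Z$ are now seeds, and they will stay fixed. So we need only check Lemma 7 inside $Z$.

The graph $G[Z]$ is a cycle together with the vertices $e_\circ$. The seed of an edge $u\to v$ of $C$ has the following possible positions.

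- At the *tail* $e_u$, it cuts the cycle and leaves one anchor just after the cut.
- At the *head* $e_v$, it cuts the cycle and leaves one anchor just before the cut.
- At the *middle* $e_\circ$, it makes no cut and leaves no anchor.

If there is at least one cut, and the cuts are all tails or all heads, then every component is a path with one anchor. This condition holds throughout the following sequence:

1. Move the seeds of the edges other than $e^*$, one at a time, from tail to middle.
2. Move the seed of $e^*$ from tail to head.
3. Move the other seeds, one at a time, from middle to head.

The result is canonical for the orientation with $C$ reversed. ∎

## 4. Marked Orientation is PSPACE-hard

**Proposition 9.** Marked Orientation is PSPACE-hard, even when $D$ has bounded bandwidth.

We encode orientations by height functions on the dual graph. This correspondence is classical; see Propp [9] and Felsner [3].

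### 4.1 The source problem

We use Nondeterministic Constraint Logic [4]. A constraint graph is a cubic graph in which the edge weights at each vertex are $2,2,2$ (an OR vertex) or $2,1,1$ (an AND vertex). An orientation is legal if every vertex has incoming weight at least 2. Van der Zanden [11] proved that deciding whether two legal orientations are joined by single edge reversals through legal orientations is PSPACE-complete, even on planar constraint graphs of bounded bandwidth.

Introduce a Boolean variable for the direction of each edge. An OR vertex gives a clause with three literals. An AND vertex gives two clauses with two literals: for each of its weight-1 edges, that edge or the weight-2 edge points inward.

We obtain a formula with a planar variable–clause incidence graph. Every clause has two or three literals, on distinct variables. The question is whether two satisfying assignments are joined by single flips through satisfying assignments.

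Both this problem and Marked Orientation decompose over connected components. We may therefore treat each component separately and assume that the incidence graph is connected.

### 4.2 A planar system of implications

We build a plane digraph $P$ whose vertices are *bits*. An arc $p\to q$ stands for the constraint $p\le q$. For $b\in\{0,1\}$, write $p\Rightarrow_b q$ for the constraint "if $p=b$ then $q=b$". This is the arc $p\to q$ when $b=1$, and the arc $q\to p$ when $b=0$.

A *$b$-wire from $p$ to $q$* is a chain with six new *wire bits*:
$$p\Rightarrow_b w_1\Rightarrow_b\cdots\Rightarrow_b w_6\Rightarrow_b q.$$

The digraph $P$ has the following parts.

1. There is a bit for each variable.
2. Each occurrence of a literal "$v=b$" has a bit $x$, called a *terminal*, and a $b$-wire from $x$ to $v$. We call $b$ the *true value* of $x$, and say that $x$ is *true* when $x=b$.
3. Each terminal $x$ *owns* two bits called *sensors*, each of which *watches* another terminal of the same clause. In a clause of size 3 they watch the two other terminals. In a clause of size 2 both watch the other terminal.
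4. Suppose the sensor $y$ is owned by $x$ and watches $x'$, whose true value is $b'$. Add a $b'$-wire from $y$ to $x'$, and a **marked** arc $y\Rightarrow_{b'}x$.

Each clause is thus replaced by a subdivision of a triangle with doubled edges, or of four parallel edges. Both can be drawn with all terminals on the outer face. So $P$ is planar and connected, and we fix an embedding.

Put a new *ground* vertex in each face of $P$, with an arc from it to every corner of that face. Call the resulting plane multigraph $\Delta$. Each wire bit receives one ground arc from each side of its wire. In every wire, **mark** the ground arcs of $w_1,w_3,w_5$ on one side and those of $w_2,w_4,w_6$ on the other side.

A *height* is a function $h:V(\Delta)\to\mathbb Z$, taken up to an additive constant, such that
$$\delta_h(pq):=h(q)-h(p)\in\{0,1\}\qquad\text{for every arc }p\to q.$$
Two heights are *adjacent* if their labellings $\delta$ differ on at most one marked arc.

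### 4.3 Heights are orientations

Every face of $\Delta$ is a triangle with arcs $g\to p$, $p\to q$ and $g\to q$, where $g$ is a ground vertex. Thus the plane dual $D$ of $\Delta$ is cubic and loopless. Mark the duals of the marked arcs.

Labellings $\delta$ of the arcs by 0 and 1 correspond to orientations of $D$: the dual of an arc crosses it from left to right if its label is 0, and from right to left otherwise. Consider a face $gpq$.

- If it lies to the left of $g\to p$, its in-degree is $1+\delta(gp)+\delta(pq)-\delta(gq)$. Give it $\alpha=1$.
- Otherwise its in-degree is $2-\delta(gp)-\delta(pq)+\delta(gq)$. Give it $\alpha=2$.

So $\delta$ gives an $\alpha$-orientation exactly when $\delta(gp)+\delta(pq)=\delta(gq)$ on every face. Face boundaries generate all cycles of a plane graph, so this holds exactly when $\delta=\delta_h$ for a height $h$. Heights therefore correspond bijectively to $\alpha$-orientations, and adjacency corresponds to steps.

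### 4.4 Flat heights

A height is *flat* if all ground vertices have the same value, which we normalise to 0. Flat heights are precisely the 0/1 assignments to the bits that satisfy the constraints of $P$.

**Lemma 10.** A height $h'$ adjacent to a flat height $h$ is flat.

*Proof.* Let $g$ and $g'$ be the ground vertices on the two sides of a wire, and suppose that $h'(g)>h'(g')$. Every bit $w_i$ of the wire satisfies
$$h'(g)\le h'(w_i)\le h'(g')+1\le h'(g).$$
So under $h'$ the arcs from $g$ to these bits have label 0, and those from $g'$ have label 1. The six marked labels along the wire therefore alternate.

Under $h$ these labels are $h(w_1),\dots,h(w_6)$, a monotone sequence. It is constant on at least two of the pairs $\{w_1,w_2\}$, $\{w_3,w_4\}$, $\{w_5,w_6\}$. Hence at least two marked labels differ, a contradiction.

Thus $h'$ agrees on the two ground vertices beside any wire. Every edge of $P$ lies in a wire or continues one through a sensor, which has degree 2. So $h'$ agrees on the ground vertices of any two neighbouring faces of $P$, and hence on all ground vertices. ∎

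For a flat height, the marked labels are the values of the wire bits and the numbers $|x-y|$, where $x$ owns the sensor $y$. A step changes at most one of these quantities. This has the following consequence.

> **(W)** Suppose there is a $b$-wire from $p$ to $q$, and $p=b$ in one of two adjacent flat heights. Then $q=b$ in both.

Indeed, all six wire bits equal $b$ in one of the heights, so at least five do in the other.

### 4.5 Correctness

A sensor watching a terminal with true value $b'$ is *at rest* if the sensor and its six wire bits all equal $1-b'$. It then constrains neither its owner nor the terminal it watches.

For a satisfying assignment $a$, define a flat height $h_a$ as follows. Each variable $v$, its terminals, and the wires joining them to $v$ take the value $a(v)$. All sensors are at rest.

**Lemma 11.** Satisfying assignments $a,a'$ are joined by flips through satisfying assignments if and only if $h_a,h_{a'}$ are joined by steps.

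*Proof. If.* By Lemma 10, all heights in the sequence are flat. Initially every clause has a true terminal. We claim that if a clause has a true terminal before a step, then one of its terminals is true both before and after the step.

This is clear if no terminal of the clause changes. Suppose a terminal $x$ changes. One of its two sensors must also change, since otherwise two marked labels change. That sensor takes both values in the two heights. By (W), the terminal it watches is true in both. This proves the claim.

A true terminal forces its literal to be true. So at every step, every clause has a literal that is true both before and after. The variables that change in the step can therefore be flipped one at a time.

*Only if.* We first show how to change a terminal $x$, and nothing else, under three assumptions:

- all sensors are at rest;
- the wire from $x$ to its variable permits both values of $x$;
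- another terminal $x'$ of the same clause has its true value $b'$.

Let $y$ be a sensor of $x$ that watches $x'$, and let $w_1,\dots,w_6$ be its wire bits. Steps are reversible, so we may assume $x=1-b'$. Proceed as follows.

1. Set $w_6,\dots,w_1$ to $b'$, one at a time.
2. Set $x$ and $y$ to $b'$ simultaneously. The only marked label that changes is the one between $x$ and its other sensor.
3. Reset $y,w_1,\dots,w_6$ to $1-b'$, one at a time.

Each operation respects all constraints and changes exactly one marked label.

Now suppose $a'$ is obtained from $a$ by changing $v$ from $b$ to $1-b$. Both assignments are satisfying, so every clause containing $v$ has a true literal on another variable. The terminal of that literal is true and will not be touched.

For each occurrence of "$v=b$", change its terminal as above, and then set the bits $w_1,\dots,w_6$ of its wire to $1-b$ in this order. Next change $v$, which is now unconstrained; no marked label changes. Finally, for each occurrence of "$v=1-b$", set the bits $w_6,\dots,w_1$ of its wire to $1-b$ in this order, and then change its terminal. We arrive at $h_{a'}$. ∎

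### 4.6 Bandwidth

Suppose a map $V(F)\to V(F')$ has fibres of size at most $p$ and sends adjacent vertices to vertices at distance at most $q$. Listing the fibres in an optimal order for $F'$ gives
$$\mathrm{bw}(F)\le p\,(q\cdot\mathrm{bw}(F')+1).$$

There is such a map, with constant $p$ and $q$, from $P$ to the constraint graph, because the gadgets are local and of bounded size.

There is also one from $D$ to $P$. Each vertex of $D$ is a side of an edge of $P$; send it to an end of that edge. The fibres are bounded because $P$ has bounded degree. Adjacent vertices of $D$ come from equal or incident edges of $P$.

Hence $D$ has bounded bandwidth. The construction takes polynomial time, which completes the proof of Proposition 9. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Proposition 9 and Lemma 8 give PSPACE-hardness for minimum target sets in planar graphs $G$ with degrees 2 and 3, threshold 2 and bounded bandwidth. It remains to make $G$ bipartite and of large girth. Assume $g\ge2$.

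Replace each edge of $G$ by a path of length $2g$. For each subdivision vertex $s$, add a cycle $a,z_1,\dots,z_{2g-1}$ and the edge $sa$. Give all vertices threshold 2. The resulting graph $G^+$ is planar and bipartite, with degrees 2 and 3 and girth at least $2g$. Its bandwidth is bounded in terms of $g$.

Each added cycle contains $2g-1$ obstacles: the edges $z_iz_{i+1}$ and the path $z_{2g-1}az_1$. Every vertex lies in at most two of them, so the cycle needs at least $g$ seeds. Let $A$ consist of the $g$ vertices $a,z_2,z_4,\dots,z_{2g-2}$ from each added cycle. By Lemma 7, $S\cup A$ is a target set of $G^+$ whenever $S$ is a target set of $G$. So reconfiguration sequences in $G$ lift to $G^+$.

The subdivided cells are still disjoint obstacles. Thus $k+|A|$ is the minimum size in $G^+$. Every minimum target set has one seed in each subdivided cell, $g$ seeds in each added cycle, and no other seeds.

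Project such a set to $G$ by discarding the added cycles and replacing each seed inside a subdivided edge by a fixed end of that edge. Every obstacle of $G$ subdivides to an obstacle of $G^+$, so the projection is a target set of size $k$. An exchange projects to an exchange or to no change. Hence $X,Y$ are reconfigurable in $G$ if and only if $X\cup A$, $Y\cup A$ are reconfigurable in $G^+$. ∎

**Proof of Theorem 2.** Take $G$ from Section 3. Form a multigraph $\Gamma$ on the ports and one new vertex $r$, with one edge $\gamma(z)$ for each vertex $z$ in a cell:

- for a port $z$ in a triangle, $\gamma(z)$ joins the other two ports of that triangle;
- for $e=uv$, the edge $\gamma(e_u)$ joins $r$ to $\mathrm{port}(v,e)$, and symmetrically for $e_v$;
- $\gamma(e_\circ)$ joins the two ports of $e$.

The cells partition $E(\Gamma)$ into $k$ classes of size at most 3.

Let $S$ consist of one vertex from each cell. In $G-S$, identify all anchors with $r$. By Lemma 7, the result is acyclic exactly when $S$ is a target set. It differs from the graph with edge set $\gamma(S)$ only by subdivisions and by edges lying on no cycle, because a port in $S$ has degree at most 1 in $\gamma(S)$. So $S$ is a target set exactly when $\gamma(S)$ is a forest.

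Let $n_i$ be the number of vertices of $D$ with $\alpha=i$. Then
$$k=|E(D)|+n_2=n_1+3n_2=|V(\Gamma)|-1.$$
Thus $\gamma$ is a bijection from the minimum target sets to the spanning trees with one edge in each class. These trees are the common bases, and $\gamma$ preserves single exchanges. Hardness follows from Proposition 9 and Lemma 8. Membership in PSPACE follows from Savitch's theorem. ∎

## 6. Proof of Theorem 3

This is a covering analogue of the result of [1] that non-maximum independent parity sets are reconfigurable. We use the cographic matroid, as in the matroid parity approach to the search problem [7, 10].

Let $\hat G$ be $G$ with a new vertex adjacent to all anchors. By Lemma 7, a set $S\subseteq V(G)$ is a target set exactly when it meets every cycle of $\hat G$.

Each $v\in V(G)$ has degree 3 in $\hat G$. Let $L_v$ be a pair of its edges. A cycle passes through $v$ exactly when it meets $L_v$. Regard the pairs as elements of the cographic matroid of $\hat G$, taking parallel copies to make them disjoint, and restrict the matroid to their union. Then $S$ is a target set exactly when $\bigcup_{v\in S}L_v$ is spanning.

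For a base $I$, let $\operatorname{supp}I=\{v:I\cap L_v\ne\emptyset\}$. Every support is a target set, and every target set contains a support. Call $v$ *single* in $I$ if $|I\cap L_v|=1$, and let $s(I)$ count the single vertices. If $\rho$ is the rank, then
$$|\operatorname{supp}I|=(\rho+s(I))/2.$$

Fix a base $J$ whose support is a minimum target set. Let $X$ be a target set of size $k>|\operatorname{supp}J|$, and start with a base $I$ whose support lies in $X$. By base exchange, for each $e\in I\triangle J$ there is an $f\in I\triangle J$ such that $I\triangle\{e,f\}$ is a base. Perform such exchanges until $I=J$, choosing $e$ as follows.

- If some $v$ is single in $I$ but not in $J$, take the unique $e\in L_v\cap(I\triangle J)$. Toggling $e$ lowers $s$ by 1, and toggling $f$ raises it by at most 1. The size of the support does not grow.
- Otherwise $s(I)\le s(J)$, and we take any $e$. The new support has size at most $|\operatorname{supp}J|+1\le k$.

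Consecutive supports differ by a move. So every target set of size $k$ is joined to $\operatorname{supp}J$ by moves through target sets of size at most $k$. Apply Lemma 6. ∎

## 7. Proof of Theorem 4

We reduce from TS-R on planar cubic graphs $G$ with thresholds in $\{1,2\}$, which is PSPACE-complete [8]. Replace each vertex $v$ by a gadget $H_v$ with three ports, one for each incident edge.

If $\tau(v)=1$, the gadget is a triangle with thresholds 1. Let $\hat v$ be any of its vertices.

If $\tau(v)=2$, the gadget has seven disjoint triangles: $P_i$ and $T_i=\{p_i,q_i,s_i\}$ for $i\in\mathbb Z_3$, and a central triangle $Z$.

- One vertex of $P_i$ is port $i$, one is joined to $p_i$, and one is joined to $q_{i-1}$.
- The vertices of $Z$ are matched to the three vertices $s_i$.
- All $q_i$ and $s_i$ have threshold 2. All other vertices have threshold 1.

Let $\hat v=q_1$. Draw $P_1,T_1,P_2,T_2,P_3,T_3$ in a ring around $Z$. The new graph $G'$ is planar and cubic. Every vertex lies in a triangle, so $G'$ is claw-free.

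In the second gadget, an active $q_i$ activates in turn $p_i$, $s_i$, $Z$, $P_{i+1}$, $p_{i+1}$, $s_{i+1}$ and $q_{i+1}$. Hence it activates the whole gadget. Two active outside neighbours activate $P_i$ and $P_{i+1}$ for some $i$, and then $p_i$ and $q_i$. So in both cases, all of $H_v$ becomes active if $\hat v$ is active or if $\tau(v)$ outside neighbours are. Every target set $S$ of $G$ therefore gives a target set $\hat S=\{\hat v:v\in S\}$ of $G'$.

Conversely, let $S'$ be a target set of $G'$ and put $\pi(S')=\{v:S'\cap H_v\ne\emptyset\}$. Let $A$ be the set of vertices activated by $\pi(S')$ in $G$. Let $A'$ consist of:

- all of $H_v$, for each $v\in A$;
- the part $P_i\cup\{p_i\}$ of $H_v$, whenever $v\notin A$ has a neighbour in $A$ at port $i$. Such a $v$ has threshold 2 and only one neighbour in $A$.

Then $S'\subseteq A'$. The only vertices outside $A'$ with a neighbour in $A'$ are $q_i,s_i,q_{i-1}$ in the partly filled gadgets. Each has threshold 2 and only one such neighbour. So activation cannot leave $A'$. It follows that $A'=V(G')$, so $A=V(G)$ and $\pi(S')$ is a target set.

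The map $\pi$ sends moves to moves, does not increase size, and satisfies $\pi(\hat S)=S$. By Lemma 6, $X,Y$ are reconfigurable if and only if $\hat X,\hat Y$ are. ∎

## 8. Proof of Theorem 5

In this section thresholds may be arbitrary integers.

### 8.1 A single block

**Lemma 12.** Let $H$ be a cycle, a clique or a graph of bounded size, and let $\mathcal Q$ be its family of target sets of size at most $b$. In polynomial time we can find a member of $\mathcal Q$ if one exists. We can also either list $\mathcal Q$ or conclude that it is connected under moves.

*Proof.* For bounded size, list $\mathcal Q$.

In a clique, exchanging a seed for a non-seed whose threshold is at least as large preserves the target set property. So every member of $\mathcal Q$ is joined to a fixed set of $\min(b,|V(H)|)$ vertices of largest threshold.

For cycles we use a fact about intervals on a line: their hitting sets of size at most $b$ are connected under moves. To see this, let $p$ be the leftmost right endpoint. Move a point of that interval to $p$, delete all points to the left of $p$, and continue with the intervals that miss $p$. After deleting surplus points, every hitting set reaches the same minimum one.

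On a cycle, a minimal resistant set is a vertex of threshold at least 3, a path with end thresholds 2 and interior thresholds 1, or the whole cycle. If some threshold lies outside $\{1,2\}$, cutting an edge at that vertex turns the minimal resistant sets into intervals, and we are done.

Otherwise let $w_1,\dots,w_m$ be the vertices of threshold 2 in cyclic order. If $m\le1$, every nonempty set is a target set. If $m\ge2$, the target sets are the sets meeting all $m$ arcs from $w_j$ to $w_{j+1}$, and the $w_j$ with $j$ odd form a minimum one. For $b\le m/2$, a member of $\mathcal Q$ must consist of alternate vertices $w_j$, so there are at most two members.

Let $b>m/2$. Move every seed to an end of an arc containing it, merging duplicates. Add vertices $w_j$ until more than $m/2$ of them are seeds. Then some consecutive pair $w_j,w_{j+1}$ are seeds. If $w_{j+2}$ is not a seed, then $w_{j+3}$ is, and we move $w_{j+1}$ to $w_{j+2}$. In either case the pair of consecutive seeds advances, so eventually $w_1$ is a seed. The members of $\mathcal Q$ containing $w_1$ are connected, by the fact about intervals. ∎

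### 8.2 Branches and scores

Add a vertex $z$ of threshold 0, join it to one vertex of each component, and raise the thresholds of those vertices by 1. Attach a new leaf to $z$. Let $n$ be the number of vertices now, and put $N=n+1$.

A *branch* is a connected vertex set $B$ with exactly one outside neighbour $u$. A set $A\subseteq B$ is *valid* if $A\cup\{u\}$ activates $G[B\cup\{u\}]$. Its *help* $\eta(A)$ is the number of neighbours of $u$ that $A$ activates in $G[B]$. Its *score* is
$$\sigma(A)=N|A|-\eta(A).$$
A lower score means fewer seeds, or equally many seeds and more help. Chiang et al. [2] use this order to find minimum target sets.

A *level* is an integer $\lambda=Nc(\lambda)-\eta(\lambda)$ with $0\le c(\lambda)\le n$ and $0\le\eta(\lambda)<N$. Let $L_B(\lambda)$ be the graph whose vertices are the valid sets of score at most $\lambda$ and whose edges are moves.

Let $X,Y$ be the given target sets, of size $k$. For the branch $B$ consisting of all vertices except the new leaf, $A$ is valid exactly when $A\setminus\{z\}$ is a target set of the original graph. By Lemma 6, we must decide whether $X$ and $Y$ are connected in $L_B(Nk)$.

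For any branch $B$, let $H$ be the unique block of $G[B\cup\{u\}]$ containing $u$. The components $B_1,\dots,B_m$ of $G[B\setminus V(H)]$ are branches, the *children* of $B$. They are attached at vertices $u_1,\dots,u_m$ of $H-u$, which need not be distinct. For $T\subseteq B$ write $T_0=T\cap V(H)$, the *core* of $T$, and $T_i=T\cap B_i$.

Let $t=(t_1,\dots,t_m)$ be a vector of levels. Let $H_t$ be $H$ with the threshold of each vertex $v$ lowered by $\sum_{i:u_i=v}\eta(t_i)$. For $R\subseteq V(H-u)$, let $f(R,t)$ be the score of $R$ in the branch $H_t-u$ of $H_t$, plus $N\sum_i c(t_i)$. Put $f(R,t)=\infty$ if $R$ is not valid there.

Until $u_i$ is active, $B_i$ affects the rest of the graph only through its help. So $T$ is valid exactly when all $T_i$ are valid and $f(T_0,t)<\infty$, where $t_i=\sigma(T_i)$. In that case $\sigma(T)=f(T_0,t)$.

For $s\le t$ coordinatewise, put $R^{t\to s}=R\cup\{u_i:c(s_i)<c(t_i)\}$. Then
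$$f(R^{t\to s},s)\le f(R,t).\tag{1}$$
Indeed, the total number of seeds does not increase, and neither does the threshold of any non-seed of $H$.

### 8.3 Stable sets

Fix a level $\Lambda$. Let $\mathcal F(t)=\{R:f(R,t)\le\Lambda\}$. For $S\in L_B(\Lambda)$ with child scores $s$, let $K(S)$ be the component of $S_0$ in $\mathcal F(s)$ under moves.

Let $\lambda\ge s_i$ be a level, and let $t$ be $s$ with its $i$th entry replaced by $\lambda$. Call $\lambda$ *available to $i$* if some $R\in\mathcal F(t)$ satisfies $R^{t\to s}\in K(S)$.

If $\lambda$ is available, every walk from $S_i$ in $L_{B_i}(\lambda)$ *lifts* to a walk from $S$ in $L_B(\Lambda)$, as follows. First move the core to $R^{t\to s}$. Then combine each set $A$ of the walk with the core $R$ if $|A|=c(\lambda)$, and with the core $R\cup\{u_i\}$ otherwise. The other children stay fixed. By (1) these sets lie in $L_B(\Lambda)$, and consecutive ones differ by a move.

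The level $s_i$ is always available. Let $\lambda_i$ be the largest available level, and let $C_i$ be the component of $S_i$ in $L_{B_i}(\lambda_i)$. Call $S$ *stable* if every $S_i$ has minimum score in $C_i$.

**Lemma 13.** Let $S$ be stable. Let $T$, with child scores $t$, lie in the same component of $L_B(\Lambda)$. Then $T_i\in C_i$ for all $i$, so $t\ge s$. Moreover, $\pi(T):=T_0\cup\{u_i:|T_i|>|S_i|\}$ lies in $K(S)$.

*Proof.* Use induction along a walk from $S$. Suppose the claim holds for $T$, and let $T'$ be the next set, with child scores $t'$.

Each $T_i'$ is valid and differs from $T_i$ by a move. If $t_i'<s_i$, then $T_i'\in C_i$, contradicting stability. So $t'\ge s$, and (1) gives $\pi(T')\in\mathcal F(s)$.

Adding one element to the argument of $\pi$ adds at most one element to its value and removes none. Comparing both $\pi(T)$ and $\pi(T')$ with $\pi(T\cap T')$ shows that they differ by a move. Hence $\pi(T')\in K(S)$.

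Finally, let $t^*$ be $s$ with its $i$th entry replaced by $t_i'$. By (1), the set $R=(T_0')^{t'\to t^*}$ lies in $\mathcal F(t^*)$, and $R^{t^*\to s}=\pi(T')$. So $t_i'$ is available to $i$. Thus $t_i'\le\lambda_i$ and $T_i'\in C_i$. ∎

### 8.4 The algorithm

Process the $O(n)$ branches of the recursive decomposition, children first. For each branch $B$ and each of the $O(n^2)$ levels $\Lambda$, store:

- for each $Z\in\{X,Y\}$ with $Z\cap B\in L_B(\Lambda)$, a set $\mathrm{Best}_B(Z,\Lambda)$ of minimum score in the component of $Z\cap B$;
- whether $X\cap B$ and $Y\cap B$ lie in the same component of $L_B(\Lambda)$.

*Computations in the block.* Give $u$ the threshold $\eta(\Lambda)$. The members of $\mathcal F(t)$ are exactly the sets $Q\setminus\{u\}$, where $Q$ is a target set of $H_t$ of size at most $c(\Lambda)-\sum_i c(t_i)$. By Lemma 12, either we can list $K(S)$, or $K(S)=\mathcal F(s)$.

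In the first case, test availability by trying $R'$ and $R'\setminus\{u_i\}$ for each $R'\in K(S)$. In the second case, (1) shows that any member of $\mathcal F(t)$ is a witness. We can also minimise $f(\cdot,s)$ over $K(S)$, either from the list or by trying all levels up to $\Lambda$.

*Reaching a stable set.* Start with $S=Z\cap B$ and all $\mu_i=-\infty$. While some $i$ has $\lambda_i>\mu_i$, do the following. Set $\mu_i=\lambda_i$, replace $S_i$ by $\mathrm{Best}_{B_i}(Z,\lambda_i)$, change the core as in the lifting, and recompute the available levels.

Before the replacement, $S_i$ equals $Z\cap B_i$ or is connected to it at a lower level. So the required walk in $L_{B_i}(\lambda_i)$ exists, and $S$ stays in its component of $L_B(\Lambda)$. Each round increases some $\mu_i$, so there are polynomially many rounds. At the end $\lambda_i\le\mu_i$ for all $i$, and therefore $S$ is stable.

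*The first entry.* By Lemma 13 and (1), we obtain $\mathrm{Best}_B(Z,\Lambda)$ by keeping the sets $S_i$ and minimising $f(\cdot,s)$ over $K(S)$.

*The second entry.* Let $S$ and $S'$ be the stable sets obtained from $X\cap B$ and $Y\cap B$. They lie in the same component if and only if:

1. their child scores are equal;
2. $S_0'\in K(S)$;
3. $X\cap B_i$ and $Y\cap B_i$ are connected in $L_{B_i}(\lambda_i)$ for every $i$, where $\lambda_i$ is computed for $S$.

Necessity follows by applying Lemma 13 to both $S$ and $S'$.

For sufficiency, conditions 1 and 2 imply that $S$ and $S'$ have the same available levels. Condition 3 and Lemma 13 then give a walk from $S_i$ to $S_i'$ in $L_{B_i}(\lambda_i)$ for each $i$. Lift these walks one after another. Each lifted walk ends with the same child scores and with its core in $K(S)$, so the next one can also be lifted. Finally move the core to $S_0'$.

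Every table entry is thus computed in polynomial time. ∎

## References

1. N. Bousquet, F. Hommelsheim, Y. Kobayashi, M. Mühlenthaler, A. Suzuki. Feedback vertex set reconfiguration in planar graphs. *Theoret. Comput. Sci.* 979 (2023), 114188.
2. C.-Y. Chiang, L.-H. Huang, B.-J. Li, J. Wu, H.-G. Yeh. Some results on the target set selection problem. *J. Comb. Optim.* 25 (2013), 702–715.
3. S. Felsner. Lattice structures from planar graphs. *Electron. J. Combin.* 11 (2004), R15.
4. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.* 343 (2005), 72–96.
5. M. Kamiński, P. Medvedev, M. Milanič. Complexity of independent set reconfigurability problems. *Theoret. Comput. Sci.* 439 (2012), 9–15.
6. Y. Kobayashi, R. Mahara, T. Schwarcz. Reconfiguration of the union of arborescences. ISAAC 2023; arXiv:2304.13217.
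7. J. Kynčl, B. Lidický, T. Vyskočil. Irreversible 2-conversion set in graphs of bounded degree. *Discrete Math. Theor. Comput. Sci.* 19(3) (2017).
8. N. Ohsaka. On reconfigurability of target sets. *Theoret. Comput. Sci.* 942 (2023), 253–275; first posted on arXiv in July 2021.
9. J. Propp. Lattice structure for orientations of graphs. arXiv:math/0209005.
10. A. Takaoka, S. Ueno. A note on irreversible 2-conversion sets in subcubic graphs. *IEICE Trans. Inf. Syst.* 98(8) (2015), 1589–1591.
11. T. C. van der Zanden. Parameterized complexity of graph constraint logic. IPEC 2015; arXiv:1509.02683.
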